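\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\bz}{\bar\zeta}
\newcommand{\bw}{\bar w}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Black-hole horizon effects of cubic gravity at arbitrary spin in inspiralling binary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Tidal fields carry mass and spin through the horizons of inspiralling black holes, which changes the gravitational-wave phase at 2.5 post-Newtonian order. Tests of this effect multiply the flux of general relativity by $1+\alpha$, but they constrain a theory only if its $\alpha$ is known. We derive $\alpha$ for cubic gravity, the leading correction to vacuum general relativity in effective field theory. Earlier calculations in this theory reach linear order in the black-hole spin. Our result holds for every subextremal spin $\chi$, at first order in the coupling $\lambda$. For a black hole of mass $m$ it reads $\alpha=\lambda a(\chi)/m^4$, where $a$ is an elementary function plus convergent double integrals of elementary functions. It reproduces the known value at small spin and satisfies an exact condition imposed by black-hole thermodynamics. The spin dependence is strong, $a=-4.75+70.9\chi^2+O(\chi^4)$. We give the resulting phase term for aligned spins and any mass ratio.
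\end{abstract}

\maketitle

\section{Introduction}
\noindent
A black-hole horizon absorbs whatever reaches it, including the tidal field of a companion. A spinning black hole in a binary therefore exchanges energy and angular momentum with the orbit~\cite{alvi,poisson}. The exchange enters the gravitational-wave phase at 2.5 post-Newtonian (PN) order. It depends on the geometry near the horizon, so it can reveal a modification of gravity that hardly affects distant test masses.

Lai and Li~\cite{laili} turned this into a test. They multiplied the horizon flux by a constant $1+\alpha$ and forecast that 100 LIGO-Virgo detections would confine $\alpha$ to an interval of width about 10. To relate $\alpha$ to a theory, they modified the first law and kept the perturbation equations of general relativity, noting that a self-consistent calculation was missing. The flux has since been extended to higher PN order and to more general orbits~\cite{saketh,balivada,alvaro}, and constrained with data~\cite{chia}. In these works the dissipation coefficient either takes its Kerr value or is a free parameter.

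Cubic gravity is a natural theory in which to calculate it. The cubic curvature terms are the first corrections to vacuum general relativity that field redefinitions cannot remove, and they affect nonspinning binaries conservatively only from 5PN order~\cite{lovestory}. The rotating metric~\cite{canoruiperez,hu}, its thermodynamics~\cite{reall} and its multipole moments~\cite{multipoles} are known. Tidal calculations in higher-derivative gravity have concentrated on nonrotating black holes~\cite{canolove,kobayashi,yang}. The closest result to ours is due to Silva~\cite{silva}, who obtained the dissipative response at linear order in spin. We know of no result beyond that order.

In this paper we obtain $\alpha$ for arbitrary subextremal spin. The method splits the Weyl tensor into its self-dual and anti-self-dual parts. The relevant quadrupolar tide then has an explicit form on a whole class of backgrounds containing Kerr. As a result, the corrected rotating metric is never needed.

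Sec.~\ref{sec:flux} states the modified flux and its phase term, Sec.~\ref{sec:checks} checks the result, and Sec.~\ref{sec:dis} discusses its limitations. The derivation is in Appendices~\ref{app:tides}--\ref{app:int}.

\section{Horizon effects of cubic gravity in gravitational waveforms}\label{sec:flux}

\subsection{Configuration and notations}
\noindent
We use geometrized units and work to first order in $\lambda$ with the action
\begin{equation}\label{action}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left(R+\lambda R_{ab}{}^{cd}R_{cd}{}^{ef}R_{ef}{}^{ab}\right).
\end{equation}
The parity-odd cubic term does not change the flux considered here (Appendix~\ref{app:tides}).

The binary is quasicircular, with masses $m_i$, total mass $M$ and symmetric mass ratio $\nu$. The spins $\chi_i=J_i/m_i^2$ are parallel to the orbital angular momentum, or antiparallel if negative. The PN velocity is $x=(\pi Mf)^{1/3}$, where $f$ is the gravitational-wave frequency.

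\subsection{Growth of black hole mass and spin}
\noindent
At leading PN order each black hole sits in a stationary electric tide $\mathcal E_{ij}$. A component proportional to $e^{2i\phi}$ induces a quadrupole $-\Lambda\mathcal E_{ij}$. The imaginary part of $\Lambda$ produces the torque, and for Kerr it is~\cite{poisson,letiec}
\begin{equation}\label{LambdaGR}
\im\Lambda_{\rm Kerr}=-\tfrac{16}{45}m^5\chi(1+3\chi^2).
\end{equation}
We define $\alpha$ by $\im\Lambda=(1+\alpha)\im\Lambda_{\rm Kerr}$ at fixed mass and spin. At separation $r$ and orbital angular velocity $\Omega$,
\begin{equation}\label{torque}
\frac{dJ_1}{dt}=\frac{9m_2^2}{2r^6}\im\Lambda_1=-\frac85(1+\alpha_1)\frac{m_1^5m_2^2}{r^6}\chi_1(1+3\chi_1^2),\qquad
\frac{dm_1}{dt}=\Omega\frac{dJ_1}{dt}.
\end{equation}
The second relation holds because the tide rotates rigidly. The mass-growth and spin-growth parameters of Ref.~\cite{laili} therefore coincide at this order.

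\subsection{Modified mass and spin flux}
\noindent
From here on, quantities belonging to a single black hole are written in units of its mass. Let $p$ be the Boyer-Lindquist radius, and define
\begin{gather}
b=\sqrt{1-\chi^2},\quad c=i\chi,\quad k=2c,\quad \rho=p-1,\quad q=c\cos\theta=k(s-\tfrac12),\quad \zeta=p-q,\quad\bz=p+q,\nonumber\\
P=\rho^2-b^2,\quad Q=q^2-c^2,\quad D=P-Q,\quad X=\frac{\rho-b}{\rho+b},\quad R_\pm=P^2X^{\pm k/b},\quad S_\pm=(q\pm c)^4 .
\end{gather}
The polynomial part of $R_\pm$ at large $p$ is
\begin{equation}
T_\pm=\rho^4\mp2k\rho^3+2(k^2-b^2)\rho^2\mp\tfrac23k(2k^2-5b^2)\rho+\tfrac23k^4-\tfrac83k^2b^2+b^4 .
\end{equation}
We abbreviate $\langle F\rangle=\int_{1+b}^\infty dp\int_0^1ds\,F$.

Our main result is that, for $|\chi|<1$,
\begin{equation}\label{main}
\boxed{\;\alpha=\frac{\lambda}{m^4}\,a(\chi),\qquad
a(\chi)=-\frac1{1+3\chi^2}\left[\frac{\im(300\,\mathcal J_P+135\,\mathcal J_R)}{\chi}+\frac{9\,\mathcal M}{14\chi^4}\right].\;}
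\end{equation}
The three ingredients are
\begin{align}
\mathcal M&=24b^6-48b^5+20b^4-6b^3+18b^2-b-14-\frac{16}{1+b}+\frac{15\arcsin\chi}{\chi},\label{Mdef}\\
\mathcal J_P&=\left\langle\frac{s^4R_+D}{\zeta^8}\right\rangle,\qquad
\mathcal J_R=\left\langle-\frac{s^4R_+}{576}\,\mathcal O(T_-S_-)+\frac{100\,\zeta\,\Psi_{12}}{k^4\bz^{11}}\right\rangle .\label{Jdef}
\end{align}
The function $\Psi_{12}$ describes a second-order tide. With primes denoting derivatives,
\begin{equation}\label{Psi12}
\Psi_{12}=\frac{3k}{2}(q+c)Q^2\frac{R_+T_-'}{P}+\frac{Q^3}{8\bz}\left[\zeta R_+'T_-'-4R_+T_-'-16(p+c)\frac{R_+T_-}{P}\right].
\end{equation}
The differential operator is $\mathcal O=60\bz^{-8}(\zeta Z_1+Z_2)$. Writing $\Gamma=\partial_p+\partial_q$ and $\Pi=-\partial_p\partial_q$, with all derivatives standing to the right,
\begin{align}
Z_1={}&\Pi^2(3\Gamma^2+14\Pi)+\frac{24}{\bz}\Gamma\Pi(\Gamma^2+5\Pi)+\frac{60}{\bz^2}\Gamma^2(\Gamma^2+6\Pi)+\frac{120}{\bz^3}\Gamma(\Gamma^2-6\Pi)-\frac{1440}{\bz^4}\Gamma^2+\frac{2880}{\bz^5}\Gamma,\nonumber\\
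Z_2={}&\left[\bz\,\Gamma\Pi^2+10\Gamma^2\Pi+14\Pi^2+\frac4{\bz}\Gamma(7\Gamma^2+16\Pi)\right](\partial_p-\partial_q).\label{Zdef}
\end{align}

The integrands are bounded at the horizon and fall off at least as $p^{-2}$, so both integrals converge absolutely. The function $a$ is even in $\chi$. Since $|X^{k/b}|=1$, it also has a finite limit as $|\chi|\to1$.

\subsection{2.5PN horizon term in frequency domain}
\noindent
Dividing Eq.~\eqref{torque} by the quadrupole flux $\frac{32}5\nu^2x^{10}$ gives a relative flux correction $F_5x^5$, with
\begin{equation}
F_5=-\frac14\sum_i\frac{m_i^3}{M^3}(1+\alpha_i)\chi_i(1+3\chi_i^2).
\end{equation}
In the stationary phase approximation the TaylorF2 phase then changes according to $d^2\Psi_H/df^2=-5F_5/(48\nu f^2)$. Integrating twice, we find\footnote{For $\lambda=0$ this agrees with Ref.~\cite{saketh}. The corresponding coefficient printed in Ref.~\cite{laili} is three times larger.}
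\begin{equation}\label{phase}
\Psi_H=-\frac{5}{192\nu}\left[1+3\ln\frac{x}{x_{\rm reg}}\right]\sum_i\chi_i(1+3\chi_i^2)\left[\frac{m_i^3}{M^3}+\frac{\lambda\,a(\chi_i)}{M^3m_i}\right],
\end{equation}
where $x_{\rm reg}$ is an arbitrary reference velocity.

The Kerr term is dominated by the heavier black hole, whereas the cubic correction is weighted towards the lighter one. A single $\alpha$ therefore cannot describe both holes, or different events. The parameter to combine across detections is $\lambda$.

\section{Checks on the horizon effect}\label{sec:checks}

\subsection{Slow rotation}
\noindent
Expanding Eq.~\eqref{main} as in Appendix~\ref{app:int} gives
\begin{equation}\label{series}
(1+3\chi^2)\,a(\chi)=-\frac{19}{4}+\frac{69959173}{1234800}\chi^2+O(\chi^4).
\end{equation}
The constant is the sum of $-1/4$ from $\mathcal J_P$ and $-9/2$ from $\mathcal J_R$. Silva found the factor $1-76\epsilon$, with $\epsilon=\lambda/(16m^4)$, at linear order in spin (Table 1 of Ref.~\cite{silva}). That calculation used the metric perturbation equations, and the two results agree.

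The $\chi^2$ term is new and gives $a\simeq-4.75+70.9\chi^2$. It changes $a$ by 15\% at $\chi=0.1$ and equals the leading term in size at $\chi\simeq0.26$. Thus the linear-in-spin result is adequate only for very slow rotation. At larger spins the full expression~\eqref{main} should be used.

\subsection{Thermodynamics at finite spin}
\noindent
Let $\Omega_H$ and $\kappa$ be the angular velocity and surface gravity of the horizon, and continue the spin to the imaginary value at which $2i\Omega_H/\kappa=1$. The future and past regularity conditions then select the same tidal mode, so the torque must vanish. For Kerr, $1+4\Omega_H^2/\kappa^2=(1+3\chi^2)/b^2$, which explains the zero of Eq.~\eqref{LambdaGR}. In cubic gravity the zero must move with $\Omega_H/\kappa$. This requires
\begin{equation}\label{cond}
(1+3\chi^2)\,\alpha=-\tfrac83\,\delta\ln(\Omega_H/\kappa)\qquad\text{at }\chi^2=-\tfrac13 .
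\end{equation}

The right side follows from the entropy, since $\Omega_H/\kappa=-(2\pi)^{-1}\partial S/\partial J$. Evaluating the cubic term on Kerr as in Ref.~\cite{reall} gives, with $r_+=1+b$,
\begin{equation}
S=2\pi r_++\frac{2\pi\lambda}{7}\,\frac{8r_+-20+12r_+^{-1}-r_+^{-2}}{r_+-1}.
\end{equation}
At $b=2/\sqrt3$ this yields $\delta\ln(\Omega_H/\kappa)=\frac9{28}(223-128\sqrt3)\lambda$.

On the left side, $k=b$ makes $R_\pm=T_\pm$. The helicity-reversing part of $\alpha$ (Appendix~\ref{app:R}) then contributes nothing, and $\mathcal J_P$ can be integrated with Eq.~\eqref{corner}. Its logarithm cancels the one from the arcsine, leaving $(1+3\chi^2)a=\frac67(128\sqrt3-223)$. Eq.~\eqref{cond} is satisfied exactly. This tests $\mathcal J_P$ and the multipole terms without any expansion in spin.

\section{Discussion}\label{sec:dis}
\noindent
We have derived the horizon-flux parameter of Ref.~\cite{laili} from the field equations of a self-consistent theory, for all subextremal spins. Eqs.~\eqref{main} and~\eqref{phase} allow a measurement of the 2.5PN horizon term to be interpreted as a constraint on the cubic coupling.

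The result is perturbative in $\lambda$. It requires $|\lambda|\ll m_i^4$, with a stronger restriction near extremality, where the shift of the surface gravity must remain small. We have treated only the leading PN order of the flux. The 3.5PN horizon term also needs the response to a magnetic tide with azimuthal number one, which we have not calculated.

The horizon term is not the only early effect of cubic gravity on a spinning binary. The corrected spin-induced quadrupole~\cite{multipoles} enters at 2PN order and is quadratic in spin, so both terms belong in a waveform model.

We have not evaluated Eq.~\eqref{main} numerically, and we make no new forecast for detectors. Such a forecast can now be made for $\lambda$ directly, with the correct weight for each mass and spin.

\appendix

\section{Tides of definite helicity}\label{app:tides}

\subsection{Dissipation from two solutions}
\noindent
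Let $h^{\rm in}_\pm$ and $h^{\rm out}_\pm$ be stationary perturbations proportional to $e^{\pm2i\phi}$, with the same tide at infinity. The first is regular on the future horizon and the second on the past horizon. Reversing $t$ and $\phi$ and conjugating maps one into the other, so $h^{\rm out}_+$ has the response $\Lambda^*$. Hence $h^{\rm in}_+-h^{\rm out}_+$ is a decaying quadrupole proportional to $\im\Lambda$. Ambiguities in separating tide from response cancel in this difference. So do local field redefinitions that decay at infinity, because they preserve the exponents at the horizon.

Write $W^\pm$ for the self-dual and anti-self-dual Weyl tensors, viewed as $3\times3$ matrices. In vacuum the cubic invariant in Eq.~\eqref{action} is $8[\tr(W^+)^3+\tr(W^-)^3]$. An electric tide is a $W^+$ tide plus a $W^-$ tide of equal amplitude.

For a $W^-$ tide, $h^{\rm in}-h^{\rm out}$ has a $W^-$ part and a $W^+$ part. We call these helicity preserving and helicity reversing, and only the first is present for Kerr. Accordingly $\alpha=\alpha_P+\alpha_R$.

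Equatorial reflection exchanges $W^+$ and $W^-$. In addition, the antisymmetry of the conserved symplectic flux~\cite{iyer} relates the helicity-preserving response of a $W^+$ tide to that of a $W^-$ tide with opposite azimuthal number. It therefore suffices to compute the effect of one cubic term in each part and double it. The parity-odd operator is the difference of the two cubic terms, so it does not contribute.

\subsection{The Toda class}
\noindent
A stationary metric $-V(dt+\mathcal A)^2+\gamma/V$ is described by the three-metric $\gamma$ and two Ernst potentials with $\mathcal Z+\bar{\mathcal Z}=2V$. We treat these as independent complex fields, with Lagrangian
\begin{equation}\label{L3}
\sqrt\gamma\left[R(\gamma)-\frac{\nabla\mathcal Z\cdot\nabla\bar{\mathcal Z}}{2V^2}\right].
\end{equation}
A class of vacuum solutions with $W^+$ of type D is given by~\cite{tod,goodenbour}
\begin{equation}\label{toda}
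\gamma=d\zeta^2+E\,dw\,d\bw,\qquad E=e^u,\qquad\mathcal Z=1-\frac2\zeta,\qquad\frac1V=\frac{\zeta(\zeta u_\zeta-2)}2,
\end{equation}
where $u$ satisfies the following equation with $\mathcal G=0$:
\begin{equation}\label{todaeq}
4u_{w\bw}+E_{\zeta\zeta}+\mathcal G(\zeta)E=0 .
\end{equation}
Subscripts denote derivatives. We call these solutions the Toda class. On it $\tr(W^+)^3=6\zeta^{-9}$.

Kerr belongs to the class, with
\begin{equation}
E=PQ,\qquad V=\frac{D}{\zeta\bz},\qquad w=\frac\phi\chi+\sigma,\qquad\bw=\frac\phi\chi-\sigma,\qquad\sigma=\int\frac{dp}P-\int\frac{dq}Q .
\end{equation}
On functions of $(p,q)$ we have $\partial_\zeta=(P\partial_p+Q\partial_q)/D$ and $\partial_w=-\partial_{\bw}=-(E/2D)\Gamma$. The measure is $E\,d\zeta\,d\sigma=D\,dp\,dq$.

Perturbations within the class are $W^-$ tides. Substituting $\delta u=E^{-1}\partial_w(E\eta)$ in the linearization of Eq.~\eqref{todaeq} gives $4\partial_w(E\eta_{\bw})+\partial_\zeta(E^2\eta_\zeta)=0$. This is solved by a potential $\Psi=E^2F$,
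\begin{equation}\label{eta}
\eta_\zeta=\frac{\Psi_w}{E^2},\qquad\eta_{\bw}=-\frac{\Psi_\zeta}{4E},
\end{equation}
provided that
\begin{equation}\label{teuk}
4\partial_w(E^2F_{\bw})+\partial_\zeta(E^3F_\zeta)=2\mathcal GE^3F .
\end{equation}
For $\mathcal G=0$, the function $F=e^{kw}$ solves this equation on \emph{every} background of the class. The rest of the derivation rests on this fact.

On Kerr, Eq.~\eqref{teuk} is the Teukolsky equation. The coordinate $w$ is regular on the future horizon and $\bw$ on the past horizon, and the quadrupolar modes are
\begin{equation}\label{modes}
\Psi^{\rm in}_\pm=E^2e^{\pm kw}=R_\pm S_\pm e^{\pm k\bw},\qquad\Psi^{\rm out}_\pm=T_\pm S_\pm e^{\pm k\bw}.
\end{equation}
Both radial functions obey $PR''-(P'\pm2k)R'=4R$, and $QS_\pm''-(Q'\mp2k)S_\pm'=4S_\pm$. These equations show that Eq.~\eqref{eta} is solved by $\eta=-\Psi_{pq}/(8E)$, with derivatives at fixed $\bw$. Finally,
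\begin{equation}\label{Cdef}
R_+-T_+=\frac{\mathcal C}p+O(p^{-2}),\qquad\mathcal C=-\tfrac4{15}k(k^2-b^2)(k^2-4b^2)=-\tfrac{16}{15}k(1+3\chi^2).
\end{equation}
Thus $\mathcal C=6i\im\Lambda_{\rm Kerr}$.

\section{Helicity-preserving part}\label{app:P}
\noindent
Here we keep only $\tr(W^+)^3$ and calculate the shift $\delta\mathcal C$. Then $\alpha_P=2\,\delta\mathcal C/\mathcal C$. The idea of deforming a single chirality comes from Ref.~\cite{krasnov}.

\subsection{Deformed Toda equation}
\noindent
We first simplify the cubic term, using the Killing two-form~\cite{mars} and the equivariant forms applied to gravity in Ref.~\cite{genolini}. On any stationary vacuum solution define $z=1/\zeta=(1-\mathcal Z)/2$ and $K=\partial_t$. Let $\Sigma^i$ be a basis of self-dual two-forms, let $\mathcal R^i=W^{+ij}\Sigma^j$, and let $\mathcal F=\mathcal F^i\Sigma^i$ be the self-dual part of $dK$. With a suitable normalization,
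\begin{equation}
d\mathcal F=0,\qquad dz=\iota_K\mathcal F,\qquad\mathcal D\mathcal F^i=\iota_K\mathcal R^i,\qquad Y\equiv\mathcal F^i\mathcal F^i=|\nabla z|^2_\gamma,
\end{equation}
where $\mathcal D$ is the covariant exterior derivative and $\mathcal D\mathcal R^i=0$. For any $G(z,Y)$ linear in $Y$, these relations give
\begin{equation}
\iota_K\left[\tfrac12G_{zz}\,\mathcal F\wedge\mathcal F+2G_{zY}\,\mathcal F\wedge\mathcal F^i\mathcal R^i+G_Y\,\mathcal R^i\wedge\mathcal R^i\right]=d\left[G_z\mathcal F+2G_Y\mathcal F^i\mathcal R^i\right].
\end{equation}
Hence, with $W_\parallel=\mathcal F^iW^{+ij}\mathcal F^j/Y$, the following scalar is a total divergence:
\begin{equation}
[G]=\tfrac12YG_{zz}+2YW_\parallel G_{zY}+G_Y\tr(W^+)^2 .
\end{equation}

On the Toda class $Y=z^4$ and $W_\parallel=2z^3$. To first order in departures from the class, $\tr(W^+)^2=\frac32W_\parallel^2$ and $\tr(W^+)^3=\frac34W_\parallel^3$. Choosing $G=\frac34z^3Y-\frac{13}{28}z^7$, we obtain to that order
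\begin{equation}
\tr(W^+)^3=[G]-\tfrac{15}4\zeta^{-9}\left(|\nabla\zeta|^2-1\right).
\end{equation}
Terms of second order in the departure do not affect the field equations on the class. Up to a field redefinition, the cubic term therefore adds $-30\lambda\sqrt\gamma\,V^{-1}\zeta^{-9}(|\nabla\zeta|^2-1)$ to Eq.~\eqref{L3}.

Now insert the ansatz~\eqref{toda}, for which $|\nabla\zeta|=1$. The equation from varying $\bar{\mathcal Z}$ is unchanged. Varying $\gamma$ adds $-30\lambda V^{-1}\zeta^{-9}(\gamma_{ij}-\zeta_i\zeta_j)$ to $R_{ij}$, which changes only the transverse trace. The equation from varying $\mathcal Z$ follows from the Bianchi identity. The ansatz thus remains a solution if
\begin{equation}
4u_{w\bw}+E_{\zeta\zeta}=30\lambda\zeta^{-8}(\zeta E_\zeta-2E).
\end{equation}
Put $E=e^h\hat E$ and $d\hat\zeta=e^{-h/2}d\zeta$, with $h=-\frac{10}3\lambda\zeta^{-6}$. This removes the first derivative. Dropping the hats, we recover Eq.~\eqref{todaeq} with
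\begin{equation}
\mathcal G=-80\lambda\zeta^{-8}.
\end{equation}
The coefficient $\mathcal C$ now changes for two reasons: $\mathcal G$ sources Eq.~\eqref{teuk}, and the background is different.

\subsection{Source term}
\noindent
Write $F=e^{kw}+F_1$, where $F_1\to\delta_1e^{kw}\zeta^{-5}$ at large $\zeta$. Multiply Eq.~\eqref{teuk} by $e^{-k\bw}$, which solves the adjoint equation, and integrate. The boundary terms vanish on the axis and on the horizon, where they are proportional to $E^3e^{2k\sigma}$. We are left with
\begin{equation}
-5\delta_1\int S_+\,dq=2\iint\mathcal G\,DR_+S_+\,dp\,dq,\qquad\text{so}\qquad\delta_1=160\lambda\mathcal J_P .
\end{equation}
The mode regular on the past horizon follows from the same construction with $w$ and $\bw$ exchanged, and has the coefficient $\delta_1^*$. The contribution to $\delta\mathcal C$ is $320i\lambda\im\mathcal J_P$.

\subsection{Background term}
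\noindent
Next compare the perturbations generated by $e^{kw}$ and by its mirror image $e^{k\bw}$. They follow from Eq.~\eqref{eta} by integrating the large-$\zeta$ expansion of $u$ term by term. Their difference starts as a decaying quadrupole, at relative order $\zeta^{-5}$. Hence $\mathcal C$ is a polynomial of weight five in the coefficients of that expansion. The potential $\mathcal G$ enters the expansion directly only at order $\zeta^{-6}$.

In powers of $\zeta'=\zeta-1$ there is no term of weight one. The free coefficients are the monopole, dipole, quadrupole and octupole, of weights 2, 3, 4 and 5. So $\mathcal C$ is a linear combination of the octupole and the product of monopole and dipole. The mass and spin fix that product.

Define $\mathsf p_2=3\rho^2-b^2$ and $\mathsf p_3=5\rho^3-3b^2\rho$, and let $\mathsf q_\ell$ be the same polynomials in $(q,c)$. Write the octupole term of $u$ as $U\mathsf q_3(q_0)/\zeta'^5$, where $q_0$ is the limit of $q$ at large $\zeta$ and fixed $\sigma$. To find its coefficient in $\mathcal C$, treat $b$ and $c$ as independent in $E=PQ$. At first order in $b^2-c^2$ the product term drops out, and
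\begin{equation}
U=\tfrac85(b^2-c^2),\qquad\mathcal C=\tfrac{32}5c^3(b^2-c^2).
\end{equation}
The background therefore contributes $4c^3\delta U$ to $\delta\mathcal C$.

The functions $\varphi_\ell=P\mathsf p_\ell'\mathsf q_\ell-\mathsf p_\ell Q\mathsf q_\ell'$ solve $4\varphi_{w\bw}+E\varphi_{\zeta\zeta}=0$, the adjoint of the linearized Toda equation. The combination
\begin{equation}
\varphi_3-10c^2\varphi_2=15\zeta'^4\mathsf q_3(q_0)+O(\zeta'^2)
\end{equation}
isolates the octupole in Green's identity. The horizon does not contribute. Regularity allows only a constant shift of $u_\sigma$ there, which drops out because $\int Q\mathsf q_\ell'\,dq=0$, and a displacement of the poles, where $\varphi_\ell=0$. Using $\int\mathsf q_3^2\,dq=8c^7/7$, we get
\begin{equation}
120c^7\,\delta U=\iint\mathcal G\,D\,(\varphi_3-10c^2\varphi_2)\,dp\,dq .
\end{equation}
These integrals are given in Eq.~\eqref{phiint} in terms of two functions $\mathcal N_2$ and $\mathcal N_3$. They yield $4c^3\delta U=4320\lambda(\mathcal N_3+5c^2\mathcal N_2)/c^3$. Adding the source term,
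\begin{equation}\label{alphaP}
\alpha_P=-\frac{\lambda}{\chi(1+3\chi^2)}\im\left[300\mathcal J_P+4050\,\frac{\mathcal N_3+5c^2\mathcal N_2}{c^3}\right].
\end{equation}

\section{Helicity-reversing part}\label{app:R}

\subsection{Reduction to the action}
\noindent
We obtain this part by evaluating the correction to the action on uncorrected solutions, in the spirit of Ref.~\cite{reall}. Let $g(\epsilon_1,\epsilon_2)$ be a family of vacuum solutions with first derivatives $h_+^{\rm in}$ and $h_-^{\rm out}$. We choose its mixed derivative $h_{12}$ to carry the same factor $X^{k/b}$ as their product. Let $L$ be the cubic Lagrangian, integrated over space, and let $g_1$ be the correction to $g$.

Contract the corrected field equations with $\partial g/\partial\epsilon_2$ and integrate. This equates $\partial L/\partial\epsilon_2$ with the symplectic flux of $g_1$ and $\partial g/\partial\epsilon_2$ through the boundaries~\cite{iyer}. Now differentiate with respect to $\epsilon_1$, and call the mixed derivative of the Lagrangian $L''(k)$.

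Every horizon term contains the factor $X^{k/b}$ with $k/b$ imaginary, so it has no finite part. These terms drop out when $L''$ is defined by its finite part. At large radius three kinds of terms remain:
\begin{enumerate}
\item The change of the response. Normalized by the worldline Lagrangian $\frac14\Lambda\mathcal E_{ij}\mathcal E_{ij}$, this is $\frac12\delta\Lambda\,\mathcal E^{(1)}_{ij}\mathcal E^{(2)}_{ij}$.
\item Terms built from the two tides and the isolated corrected black hole.
\item The flux of $h_{12}$ with the correction to the isolated black hole.
\end{enumerate}

Subtract the same identity with ``in'' and ``out'' interchanged, which amounts to $k\to-k$. The second kind cancels, because the two sets of modes agree through relative order $p^{-4}$. At fixed mass and spin the isolated correction is $O(p^{-3})$, so the third kind depends only on the part of $h_{12}(k)-h_{12}(-k)$ that grows at least as $p^2$.

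We show below that this part agrees with a regular axisymmetric tide $h_{\rm reg}$ which leaves the area, spin, $\kappa$ and $\Omega_H$ unchanged. Such a tide has no horizon term, so its flux equals the first variation $L'[h_{\rm reg}]$. Therefore
\begin{equation}\label{green}
i\,\delta\im\Lambda\;\mathcal E^{(1)}_{ij}\mathcal E^{(2)}_{ij}=L''(k)-L''(-k)-L'[h_{\rm reg}].
\end{equation}
For $\alpha_R$ we apply this to two $W^-$ tides and double the result.

\subsection{Second-order solution}
\noindent
On the Toda class define $y$ by $y_w=-E/(2\zeta V)$. For Kerr, $y=pq$. Pleba\'nski and Robinson showed that a vacuum metric with algebraically special $W^+$ is determined by a key function whose fourth derivatives give $W^-$~\cite{plebanski}. Their coordinates are $1/\zeta$ and $y/\zeta$. In the coordinates $(t,\zeta,y,\bw)$ their result reads
\begin{equation}\label{HH}
\sqrt{-g}\propto\zeta,\qquad V=1-\frac1\zeta-\frac{\Theta_{yy}}{12},\qquad\tr(W^-)^3=-\frac{6}{24^3}J(\Theta).
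\end{equation}
Here $J$ is the cubic invariant of the binary quartic formed by the fourth derivatives of $\Theta$ with respect to $(\zeta,y)$. Kerr has $\Theta=\bz^3=(\zeta^2+4y)^{3/2}$. Since $\sqrt{-g}\tr(W^+)^3\propto\zeta^{-8}$ does not depend on $\Theta$, only $\tr(W^-)^3$ contributes to Eq.~\eqref{green}.

Under a perturbation~\eqref{eta}, the definition of $y$ and Eq.~\eqref{toda} give, at fixed $y$,
\begin{equation}
\delta w=-\eta-\tfrac12V\zeta^2\eta_\zeta,\qquad\delta u=\eta_w-\tfrac12V\zeta^2\eta_\zeta u_w,\qquad\delta V=-\tfrac18\Psi_{yy}.
\end{equation}
Hence $\delta\Theta=\frac32\Psi$, in agreement with the known identification of the linearized key function as a Hertz potential~\cite{araneda}.

Because $\Psi_1=E^2e^{kw}$ is a solution on every background of the class, we can vary it along the second mode $\Psi_2=\Psi_-^{\rm out}$. This gives the mixed derivative $\frac32\Psi_{12}$ of $\Theta$, with
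\begin{equation}
\Psi_{12}=\Psi_1(2\eta_w-k\eta)-\frac{\Psi_{1,y}\Psi_{2,y}}{8V},\qquad\eta=-\frac{T_-'S_-'e^{-k\bw}}{8E}.
\end{equation}
Use the differential equations for $T_-$ and $S_-$, together with $P'+Q'=2(\bz-1)$ and $\zeta(\bz-1)=D+\bz$. The poles at $D=0$ cancel, and the result is Eq.~\eqref{Psi12}.

Expanding that expression at large $p$ gives
\begin{equation}\label{reg}
\Psi_{12}(k)-\Psi_{12}(-k)=\Psi_{\rm reg}+O(p^3),\qquad\Psi_{\rm reg}=P^2Q^2(12k\rho q-3k^3).
\end{equation}
The remainder vanishes identically when $k=b$. The potential $\Psi_{\rm reg}$ is a sum of regular axisymmetric tides with $\ell=3$ and $\ell=2$. Such tides carry no mass or spin, and the double zero $P^2$ leaves $\kappa$ and $\Omega_H$ unchanged, as required.

\subsection{Variation of the cubic invariant}
\noindent
Let $\Theta_{jl}$ be the $(j+l)$th derivative of $\Theta$ in the coordinates $(\zeta,y)$, contracted with $j$ copies of $\partial_p$ and $l$ copies of $-\partial_q$. With $\partial_y=\Gamma/\bz$,
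\begin{equation}\label{comp}
\Theta_{jl}=\sum_r\binom jr\binom lr r!\,\partial_p^{\,j-r}(-\partial_q)^{l-r}\partial_y^r\Theta,\qquad
J=\bz^{-6}\det\left(\Theta_{4-i-j,\,i+j}\right)_{i,j=0}^{2}.
\end{equation}
On Kerr the only nonzero fourth derivative is $\Theta_{22}=24/\bz$. The first variation of the density $\frac16\zeta\bz\tr(W^-)^3$ is therefore
\begin{equation}
\frac{\zeta\,\delta\Theta_{22}}{8\bz^7}\simeq\frac{150\,\zeta\,\delta\Theta}{\bz^{11}},
\end{equation}
where $\simeq$ denotes equality after integration by parts.

The term bilinear in two perturbations $\Theta$ and $\tilde\Theta$ is $-\zeta\mathcal B/(576\bz^6)$, with
\begin{equation}
\mathcal B=\Theta_{40}\tilde\Theta_{04}+\Theta_{04}\tilde\Theta_{40}+2\Theta_{31}\tilde\Theta_{13}+2\Theta_{13}\tilde\Theta_{31}-6\Theta_{22}\tilde\Theta_{22}.
\end{equation}
To integrate it by parts, let $(ab)$ denote the antisymmetric product of the gradients acting on factors $a$ and $b$. Label the background, the two perturbations and the factor $\zeta$ by 0, 1, 2 and $e$. Then $24\mathcal B/\bz^7=(01)^2(12)^2(20)^2$. Moving all derivatives off the first perturbation gives
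\begin{equation}
(02)^6+2(02)^5\left[(0e)+(e2)\right].
\end{equation}
The nonzero background derivatives that enter are $\Theta_{23}=-\Theta_{32}=72/\bz^2$ and $\Theta_{24}=\Theta_{42}=-\frac12\Theta_{33}=288/\bz^3$. Hence $\zeta\mathcal B/\bz^6\simeq\Theta\,\mathcal O\tilde\Theta$, where
\begin{equation}
\mathcal O\Theta=\frac{60}{\bz^8}\Big[\zeta(3\Theta_{24}+8\Theta_{33}+3\Theta_{42})+\bz(\Theta_{42}-\Theta_{24})+2(\Theta_{14}+6\Theta_{23}+6\Theta_{32}+\Theta_{41})\Big].
\end{equation}
Inserting Eq.~\eqref{comp} produces Eq.~\eqref{Zdef}.

The boundary terms vanish on the axis, where $S_+$ or $S_-$ has a fourth-order zero. They have no finite part at the horizon. At infinity they give a constant independent of $k$, which cancels in Eq.~\eqref{green}.

The quadratic invariant, $\tr(W^-)^2=(\Theta_{40}\Theta_{04}-4\Theta_{31}\Theta_{13}+3\Theta_{22}^2)/(288\bz^4)$, fixes the normalization of the tides. At infinity it gives $\mathcal E^{(1)}_{ij}\mathcal E^{(2)}_{ij}=\frac94k^4$. The Lagrangian is $L=2\lambda\langle\zeta\bz\tr(W^-)^3\rangle$. After doubling,
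\begin{equation}
L''=54\lambda k^4\mathcal J_R+\text{const},\qquad L'[h_{\rm reg}]=5400\lambda\left\langle\zeta\Psi_{\rm reg}/\bz^{11}\right\rangle=5400\lambda(12k\mathcal N_3-3k^3\mathcal N_2),
\end{equation}
with $\mathcal N_\ell$ defined in Appendix~\ref{app:int}. Substituting in Eq.~\eqref{green} and dividing by Eq.~\eqref{LambdaGR},
\begin{equation}\label{alphaR}
\alpha_R=-\frac{135\lambda}{\chi(1+3\chi^2)}\im\left[\mathcal J_R-75\,\frac{\mathcal N_3-c^2\mathcal N_2}{c^3}\right].
\end{equation}

\section{Evaluation of the integrals}\label{app:int}

\subsection{Multipole terms}
\noindent
For a polynomial $F(p,q)$, repeated integration by parts gives
\begin{equation}\label{corner}
\int_{1+b}^\infty\!dp\int_{-c}^c\!dq\,\frac F{\bz^n}=-\sum_{i,j}\frac{(n-3-i-j)!}{(n-1)!}\left[\frac{\partial_p^j\partial_q^iF}{\bz^{\,n-2-i-j}}\right]_{p=1+b,\;q=-c}^{p=1+b,\;q=c}.
\end{equation}
The factorials are gamma functions, and integer $n$ is reached as a limit. Powers of $\zeta$ are handled by reflecting $q$. This rule gives
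\begin{align}
\mathcal N_2&\equiv\left\langle\frac{\zeta P^2Q^2}{\bz^{11}}\right\rangle=\frac{(b-1)^2(4b^3+4b^2+3b+1)}{9450(1+b)},\\
\mathcal N_3&\equiv\left\langle\frac{\zeta P^2Q^2\rho q}{\bz^{11}}\right\rangle=-\frac1{9450}\left[4b^6-8b^5+5b^4-6b^3+8b^2-b-9-\frac{16}{1+b}+\frac{15\arcsin\chi}\chi\right].
\end{align}
It also gives the integrals needed in Appendix~\ref{app:P},
\begin{equation}\label{phiint}
\left\langle D\varphi_2/\zeta^8\right\rangle=405\,\mathcal N_2,\qquad\left\langle D\varphi_3/\zeta^8\right\rangle=-810\,\mathcal N_3 .
\end{equation}
Both appendices thus lead to the same two functions. This is a further check, because each measures the corrected quadrupole and octupole of the isolated black hole by a different route.

In the sum of Eqs.~\eqref{alphaP} and~\eqref{alphaR}, the multipole terms combine to $6075(5c^2\mathcal N_2-\mathcal N_3)/c^3$. Since $9450(5c^2\mathcal N_2-\mathcal N_3)=\mathcal M$, this establishes Eq.~\eqref{main}.

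\subsection{Small-spin expansion}
\noindent
Expand in $q$ at fixed $p$ and integrate over $s$. With the falling factorials $l_n=l(l-1)\cdots(l-n+1)$,
\begin{equation}
\frac1{576}\int_0^1s^4\,\mathcal O(p^lS_-)\,ds=\sum_r\kappa_r(l)\,k^rp^{l-9-r},
\end{equation}
where
\begin{align}
\kappa_0&=(l-4)^2,&\kappa_1&=\tfrac23l_3-7l_2+36l-78,\nonumber\\
\kappa_2&=\tfrac1{21}(l_4-14l_3+221l_2-1485l+3810),&\kappa_3&=\tfrac1{42}(64l_3-864l_2+5550l-14685).
\end{align}
These satisfy $\kappa_r(8+r-l)=(-1)^r\kappa_r(l)$, as the symmetry of $\mathcal B$ requires.

The radial integrals reduce to Euler beta functions:
\begin{gather}
\int_{1+b}^\infty P^jX^{k/b}p^{-n}\,dp=\mu_j(n)-n(1-b)\mu_j(n+1)+O(k^4),\nonumber\\
\mu_j(n)=(2b)^{2j+1-n}B(j+1+k/b,\;n-2j-1).
\end{gather}
Using $b^2=1+k^2/4$, the parts odd in $k$ are
\begin{align}
\mathcal J_P&\to\frac k{2400}-\frac{7859\,k^3}{423360000}+O(k^5),\\
\mathcal J_R&\to\left(\frac k{60}+\frac{4917\,k^3}{98000}\right)-\frac{6301\,k^3}{1975680}+O(k^5).
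\end{align}
The parenthesis comes from $\mathcal O$ and the last fraction from $\Psi_{12}$. Together with $\mathcal M=-\frac{519}{56}\chi^6+O(\chi^8)$ and $k=2i\chi$, these give Eq.~\eqref{series}.

\end{document}
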